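\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\ensuremath{\mathcal{W}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sample}{\mathcal{S}}

\title{PAC stabilizing $\W$-games: a short proof by arbitrary pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the PAC stabilizability of $\W$-games, the Hedonic Games in which a coalition is worth to a player as much as her worst partner in it. Fioravanti, Flammini, Kodric and Varricchio proved that, in the absence of ties, these games can be efficiently PAC stabilized under bounded distributions. Their proof estimates the preferences from the sample and analyzes a greedy matching built on the estimates. We show that both steps can be dropped. A coalition containing two matched players never blocks, so \emph{every} way of pairing up the players is blocked by an exponentially small fraction of the coalitions. If the required accuracy is finer still, a polynomial sample reveals the whole game, as in the original argument.
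\end{abstract}

\section{Introduction}
In a Hedonic Game (HG)~\citep{DG80}, players have to be divided into coalitions, and each of them cares only about who is in her own. A partition is core-stable when no group of players would all gain by leaving it together. To cope with unknown preferences, \citet{SZ17} adapted this requirement to the PAC model of \citet{V84}. An algorithm sees the values of some random coalitions, and must either find a partition that a fresh random coalition is unlikely to block, or detect that the core is empty.

For $\W$-games, the feasibility of this task depends on the distribution. It is impossible in general~\citep{SZ17}, although the core problem is tractable when preferences are strict and fully known~\citep{CH04}. In contrast, \citet[Theorem~5.5]{FFKV23} showed that it can be done efficiently under \emph{bounded} distributions, where the probabilities of any two coalitions differ by a factor of at most $\lambda$. Here, we give a short proof of their theorem.

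\subsection{Our Contribution}
The proof of \citet{FFKV23} has two cases, according to the allowed blocking probability $\eps$. If $\eps$ is exponentially small in the number $n$ of players, one can afford to sample until the game is known, and then solve it exactly. We keep this case, and the idea of the distinction, from their work.

Nearly all of their effort goes into the other case. They bound the probabilities of two families of informative coalitions, and deduce that a learning procedure recovers the bottom of every preference list. They then match the players greedily, show that many of them receive a good enough partner, and treat separately the coalitions with and without such a ``green'' player.

We replace all of these steps by one count (Lemma~\ref{lem:pairing}): if the players are paired up arbitrarily, a blocking coalition can meet each pair in only three of the four possible ways. This case thus needs no samples and no information on the preferences. The resulting sample bound has a larger polynomial degree in $1/\eps$ than the original one. An optional refinement, proved in the Appendix and not used for the theorem, makes the degree smaller than the original one.

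\subsection{Related Work}
\citet{CH04} studied the core of $\W$-games through its connection with the stable roommates problem. That connection rests on the same elementary inequality as our count: a player values a coalition no more than any pair she could form inside it. Their algorithm is the only outside result we use, and we use it exactly where \citet{FFKV23} do.

Bounded distributions go back, in learning theory, to \citet{BW91}. Partitions with few blocking coalitions were investigated by \citet{FFKV23b} under the name of $\eps$-fractional core stability, for Simple Fractional and Anonymous HGs. In their terminology, our count says that every pairing in a $\W$-game is $\eps$-fractional core-stable for $\eps>(3/4)^{\lfloor n/2\rfloor}$. Apart from the original one, we know of no earlier proof of the theorem. For background on the core of HGs, see the survey of \citet{W13}.

\section{Preliminaries}
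The players are $N=\{1,\dots,n\}$, with $n\ge2$, and we write $k=\lfloor n/2\rfloor$ throughout. A \emph{coalition} is a non-empty set $S\subseteq N$. Each member $i$ gives it a value $v_i(S)$, and $\vec v(S)$ lists these values. For a partition $\pi$ of $N$, let $\pi(i)$ be the part containing $i$. A coalition $S$ \emph{core-blocks} $\pi$ if $v_i(S)>v_i(\pi(i))$ for all $i\in S$. The partitions with no core-blocking coalition are \emph{core-stable}, and they form the \emph{core}. A \emph{pairing} is a partition into $k$ pairs and, if $n$ is odd, one singleton.

\subsection{Defining $\W$-games}
A \emph{$\W$-game} is given by numbers $v_i(j)$, for $i,j\in N$, through
\[
v_i(\{i\})=v_i(i),\qquad v_i(S)=\min_{j\in S\setminus\{i\}}v_i(j)\quad\text{for } i\in S,\ |S|\ge2 .
\]
Thus, the values of the coalitions of size at most two determine the game. The game has \emph{no ties} if, for each $i$, the numbers $v_i(1),\dots,v_i(n)$ are distinct. This is the class considered by \citet{FFKV23}.

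\begin{theorem}[\citealp{CH04}]\label{thm:CH}
There is a polynomial-time algorithm that, given all the numbers $v_i(j)$ of a $\W$-game with no ties, returns a core-stable partition or correctly reports that the core is empty.
\end{theorem}

\subsection{PAC Stabilizing under Bounded Distributions}
A distribution $\D$ on the coalitions is \emph{$\lambda$-bounded}, for $\lambda\ge1$, if $\D(S)\le\lambda\D(T)$ for all coalitions $S,T$. Since the average probability of a coalition is $1/(2^n-1)$, every $S$ then satisfies
\begin{equation}\label{eq:bounded}
\frac{1}{\lambda2^n}\le\D(S)\le\frac{\lambda}{2^n-1}.
\end{equation}

Let $\eps,\delta\in(0,1)$. A partition $\pi$ is \emph{$\eps$-PAC stable} if $\Pr_{S\sim\D}[S\text{ core-blocks }\pi]<\eps$. An algorithm receives a \emph{sample} $\sample$ of $m$ coalitions $S$ drawn independently from $\D$, each labeled by $\vec v(S)$. It \emph{succeeds} if it returns an $\eps$-PAC stable partition or correctly reports that the core is empty. A class is \emph{efficiently PAC stabilizable under bounded distributions} if some algorithm succeeds with probability at least $1-\delta$, for every game in the class and every $\lambda$-bounded $\D$, with sample size and running time polynomial in $n$, $1/\eps$, $\log(1/\delta)$ and $\lambda$.

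\section{Stabilizability of $\W$-games}\label{sec:main}
This section proves the theorem of \citet{FFKV23}, in the following explicit form.

\begin{theorem}\label{thm:main}
The class of $\W$-games with no ties is efficiently PAC stabilizable under bounded distributions. Specifically, Algorithm~\ref{alg:main} runs in time polynomial in $n$ and $m$, and under any $\lambda$-bounded distribution it succeeds with probability at least $1-\delta$ whenever
\[
m\ge\frac{2\lambda^6}{\eps^5}\ln\frac{n^2}{\delta}.
\]
\end{theorem}

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Solve or pair up}\label{alg:main}
\KwIn{the players $N$ and a sample $\sample$}
\KwOut{a partition, or a report that the core is empty}
\eIf{every coalition of size at most two occurs in $\sample$}{
read off the game and \Return the answer given by Theorem~\ref{thm:CH}\;
}{
\Return an arbitrary pairing\;
}
\end{algorithm}

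We first show that every pairing is almost stable, whatever the preferences are.

\begin{lemma}\label{lem:pairing}
For every $\W$-game, every $\lambda$-bounded $\D$ and every pairing $\pi$,
\[
\Pr_{S\sim\D}[S\text{ core-blocks }\pi]\le\lambda(3/4)^k .
\]
\end{lemma}
\begin{proof}
If $S$ contains a pair $\{i,j\}\in\pi$, then $v_i(S)\le v_i(j)=v_i(\pi(i))$, so $S$ does not core-block $\pi$. As the $k$ pairs are disjoint, exactly $(3/4)^k2^n$ subsets of $N$ contain none of them, and one of these subsets is empty. Hence at most $(3/4)^k2^n-1\le(3/4)^k(2^n-1)$ coalitions core-block $\pi$. By~\eqref{eq:bounded}, each has probability at most $\lambda/(2^n-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:CH}, the algorithm runs in polynomial time and succeeds whenever it takes its first branch. If $\eps>\lambda(3/4)^k$, then by Lemma~\ref{lem:pairing} it also succeeds in the second branch, and we are done.

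Otherwise $(4/3)^k\le\lambda/\eps$. Since $4<(4/3)^5$, this gives $2^n\le2\cdot4^k\le2(\lambda/\eps)^5$, so by~\eqref{eq:bounded} every coalition has probability at least $\eps^5/(2\lambda^6)$. There are at most $n^2$ coalitions of size at most two. By a union bound, the algorithm takes its second branch with probability at most
\[
n^2\left(1-\frac{\eps^5}{2\lambda^6}\right)^{m}\le n^2\exp\left(-\frac{m\eps^5}{2\lambda^6}\right)\le\delta. \qedhere
\]
\end{proof}

\subsection{Remarks on Efficiency}
Some exact algorithm for the core is implicit in any proof of the theorem, as the barrier argument of \citet{FFKV23} shows. Under the uniform distribution and with $\eps=2^{-n}$, only core-stable partitions are $\eps$-PAC stable. Hence an efficient PAC stabilizing algorithm solves the core problem in randomized time $2^{O(n)}$.

As for the sample size, the theorem of \citet{FFKV23} asserts a polynomial bound, and the more expensive case of their proof uses $8\lambda^6\eps^{-3}\log(n^2/\delta)$ samples. Our exponent $5$ is the price of choosing the pairing blindly. A more careful choice lowers it to $2$, as we show in Appendix~\ref{apx:refinement}.

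\begin{proposition}\label{prop:refinement}
The pairing in Algorithm~\ref{alg:main} can be chosen from the sample, in polynomial time, so that Theorem~\ref{thm:main} holds for all $m\ge32\lambda^3\eps^{-2}\ln(n^2/\delta)$.
\end{proposition}

\section{Conclusions}
Under bounded distributions, $\W$-games can be stabilized without approximate learning: either any pairing will do, or the sample budget suffices to see the entire game. The absence of ties matters only in Theorem~\ref{thm:CH}, and that algorithm is needed only when $2^n\le2(\lambda/\eps)^5$. Consequently, a $2^{O(n)}$-time algorithm for the core of $\W$-games with ties would extend the result to them. We leave open whether one exists.

\begin{thebibliography}{99}

\bibitem[Bartlett and Williamson(1991)]{BW91}
Bartlett, P.~L.; and Williamson, R.~C. 1991. Investigating the distribution assumptions in the PAC learning model. In \emph{Proceedings of COLT}.

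\bibitem[Blumer et~al.(1987)]{BEHW87}
Blumer, A.; Ehrenfeucht, A.; Haussler, D.; and Warmuth, M.~K. 1987. Occam's razor. \emph{Information Processing Letters}, 24(6): 377--380.

\bibitem[Cechl\'arov\'a and Hajdukov\'a(2004)]{CH04}
Cechl\'arov\'a, K.; and Hajdukov\'a, J. 2004. Stable partitions with $\W$-preferences. \emph{Discrete Applied Mathematics}, 138(3): 333--347.

\bibitem[Dr\`eze and Greenberg(1980)]{DG80}
Dr\`eze, J.~H.; and Greenberg, J. 1980. Hedonic coalitions: Optimality and stability. \emph{Econometrica}, 48(4): 987--1003.

\bibitem[Fioravanti et~al.(2023a)]{FFKV23}
Fioravanti, S.; Flammini, M.; Kodric, B.; and Varricchio, G. 2023a. PAC learning and stabilizing Hedonic Games: towards a unifying approach. In \emph{Proceedings of AAAI}. arXiv:2301.13756.

\bibitem[Fioravanti et~al.(2023b)]{FFKV23b}
Fioravanti, S.; Flammini, M.; Kodric, B.; and Varricchio, G. 2023b. $\eps$-fractional core stability in Hedonic Games. In \emph{Proceedings of NeurIPS}. arXiv:2311.11101.

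\bibitem[Jha and Zick(2020)]{JZ20}
Jha, T.; and Zick, Y. 2020. A learning framework for distribution-based game-theoretic solution concepts. In \emph{Proceedings of EC}.

\bibitem[Sliwinski and Zick(2017)]{SZ17}
Sliwinski, J.; and Zick, Y. 2017. Learning Hedonic Games. In \emph{Proceedings of IJCAI}, 2730--2736.

\bibitem[Valiant(1984)]{V84}
Valiant, L.~G. 1984. A theory of the learnable. \emph{Communications of the ACM}, 27(11): 1134--1142.

\bibitem[Woeginger(2013)]{W13}
Woeginger, G.~J. 2013. Core stability in hedonic coalition formation. In \emph{Proceedings of SOFSEM}. arXiv:1212.2236.

\end{thebibliography}

\appendix
\section{Proof of Proposition~\ref{prop:refinement}}\label{apx:refinement}
Theorem~\ref{thm:main} does not depend on this appendix. We use a variant of the greedy matching of \citet{FFKV23}, and analyze it by the Occam's razor argument of \citet{BEHW87}; see \citet{JZ20} for the role of sample consistency in learning solution concepts.

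\begin{proof}
Start with $R=N$. While $|R|\ge2$, let $i=\min R$. Among the sampled coalitions containing $i$ and another member of $R$, take one, $T$, that maximizes $v_i(T)$, and pick $j\in(T\cap R)\setminus\{i\}$. If there is no such coalition, pick any $j\in R\setminus\{i\}$. Pair $i$ with $j$ and delete both from $R$. A player left over at the end stays alone. Call the resulting pairing $\pi^*$.

\smallskip\noindent\emph{Tested coalitions.}
For any pairing $\pi$, list its parts $P_1,\dots,P_{n-k}$ so that their least members, the \emph{leaders}, satisfy $i_1<\dots<i_{n-k}$. Say that $\pi$ \emph{tests} $S$ if, for some $t$, the coalition $S$ contains $i_t$ and another member of $P_t\cup\dots\cup P_{n-k}$. Let $B(\pi)$ be the family of coalitions that are tested by $\pi$ and core-block $\pi$. No sampled coalition $S$ lies in $B(\pi^*)$. Indeed, if $\pi^*$ tests $S$, then $S$ was a candidate for $T$ at some step, and at that step $v_i(S)\le v_i(T)\le v_i(j)=v_i(\pi^*(i))$.

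\smallskip\noindent\emph{Untested coalitions.}
There are $2^k-1$ coalitions without a leader. If the first leader in an untested coalition is $i_t$, its other members are non-leaders from $P_1,\dots,P_{t-1}$, which leaves at most $2^{t-1}$ possibilities. So at most $(2^k-1)+(2^{n-k}-1)\le2(2^{n-k}-1)$ coalitions are untested. By~\eqref{eq:bounded}, their total probability is at most $2\lambda2^{-k}$.

\smallskip\noindent\emph{Sample size.}
If $\eps>\lambda(3/4)^k$, Lemma~\ref{lem:pairing} applies to $\pi^*$. If $\eps<4\lambda2^{-k}$, then $2^n\le2\cdot4^k<32\lambda^2/\eps^2$, so every coalition has probability at least $\eps^2/(32\lambda^3)$. The second branch is then taken with probability at most $n^2\exp(-m\eps^2/(32\lambda^3))\le\delta$.

It remains to treat $4\lambda2^{-k}\le\eps\le\lambda(3/4)^k$. Here $n\le6(1+k/3)\le6(4/3)^k\le6\lambda/\eps$, so $m\eps/2\ge n\ln(n^2/\delta)$. For a fixed pairing $\pi$ with $\D(B(\pi))\ge\eps/2$, the sample therefore misses $B(\pi)$ with probability at most $e^{-m\eps/2}\le\delta/n^n$. There are at most $n^n$ pairings, and the sample always misses $B(\pi^*)$. Hence $\D(B(\pi^*))<\eps/2$ with probability at least $1-\delta$, and in that event
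\[
\Pr_{S\sim\D}[S\text{ core-blocks }\pi^*]<\frac\eps2+2\lambda2^{-k}\le\eps. \qedhere
\]
\end{proof}

\end{document}
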